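# A short proof of Hölder regularity for Schrödinger operators on stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akutagawa, Carron and Mazzeo proved that solutions of $(\Delta+V)u=0$ on a stratified space are Hölder continuous, with an exponent governed by the first eigenvalues of the links. We give a short proof using separation of variables, an orthogonal projection and induction on depth. It also removes the logarithm from their almost-Lipschitz estimate and improves the exponent $1-n/2p$ to $2-n/p$.

## 1. Introduction

Let $(M,g)$ be a compact connected stratified space of dimension $n\ge2$ with an iterated edge metric. Section 2 fixes the conventions. For a link $Z$ of dimension $\ell$ with first nonzero eigenvalue $\lambda_1(Z)$, put
$$\nu_1(Z)=\max\{a\in(0,1]:\ a(a+\ell-1)\le\lambda_1(Z)\}.$$
Let $\nu(M)=\inf_x\nu_1(Z_x)$, where $Z_x$ is the link at $x$ and regular points contribute $1$.

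**Theorem A** (Akutagawa–Carron–Mazzeo [1]). *Let $u\in W^{1,2}(M)$ solve $\Delta u+Vu=0$.*

1. *If $V\in L^\infty$ and $\nu(M)=1$, then $|u(x)-u(x')|\le Cd\sqrt{|\log d|}$ whenever $d=d_g(x,x')\le1/2$.*
2. *If $V\in L^\infty$ and $\nu(M)\in(0,1)$, then $u\in C^{0,\nu(M)}(M)$.*
3. *If $V\in L^p$, $n/2<p<\infty$ and $\nu(M)\in(0,1]$, then $u\in C^{0,\mu}(M)$ with $\mu=\min\{\nu(M),1-\frac n{2p}\}$.*

We prove the following stronger statement.

**Theorem 1.** *Let $0<\nu\le\nu(M)$ and $n/2<p\le\infty$, and suppose that $\beta:=2-n/p$ differs from $\nu$. If $V\in L^p$ and $u\in W^{1,2}(M)$ solves $\Delta u+Vu=0$, then*
$$u\in C^{0,\mu}(M),\qquad \mu=\min\{\nu,\beta\}.$$

Taking $p=\infty$ and $\nu=\nu(M)$ gives parts 1 and 2 of Theorem A. Taking $\nu=\min\{\nu(M),\beta/2\}$ gives part 3. When $\nu(M)=1$, solutions are in fact Lipschitz for every $p>n$.

**Previous work.** The only proof of Theorem A that I know is the one in [1]. It develops traces and Green formulas on cones, and compares the spectra of two Dirichlet-to-Neumann operators using heat kernel bounds. This yields a monotonicity formula. The formula is then combined with the spectrum of spherical suspensions, a description of all balls at all scales, a Poincaré inequality and a Morrey lemma for metric spaces.

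Lipschitz bounds on stratified spaces were later obtained under Ricci lower bounds [4, 11]. Link eigenvalues also govern the regularity of harmonic maps from polyhedra [5, 7]. On products of two-dimensional cones, Schauder estimates were proved by harmonic approximation in [9].

**What is new.** The proof, in Sections 3–5, uses none of the tools from [1] just listed, and it gives the two improvements in Theorem 1. Its ingredients are classical: harmonic replacement as in Morrey and Campanato [6], a Liouville argument for differences of translates, and the dyadic rescaling used on corner domains [8].

## 2. Setting

### Spaces and metrics

Stratified spaces are smoothly stratified in the sense of [1, 3], with no stratum of codimension one. Links are taken to be connected. Otherwise one first cuts the space, as in [1, Remark 3.2 and §5]. A manifold has depth $0$, and any other space has depth one more than the largest depth of its links.

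A *model cone* is either $\mathbb R^n$ or
$$T=\mathbb R^k\times C(Z),\qquad g_0=dy^2+dr^2+r^2g_Z.$$
Here $Z$ is a compact stratified space of dimension $\ell=n-k-1\ge1$, with iterated edge metric $g_Z$. Put $t=(|y|^2+r^2)^{1/2}$ and $B_s=\{t<s\}$. Then $g_0=dt^2+t^2g_S$, where $S=\{t=1\}$ is again a compact stratified space. In $\mathbb R^n$ the variable $r$ is absent.

A *chart* at $x$ is a stratum-preserving bi-Lipschitz identification of a neighbourhood of $x$ with some $B_\delta$, sending $x$ to the vertex. An iterated edge metric has, at every point, a chart in which
$$|g-g_0|_{g_0}\le\Lambda t^\gamma\quad\text{a.e. on }B_\delta,\qquad\gamma>0.\tag{1}$$
Then $T$ is the tangent cone at $x$, and $Z_x=(Z,g_Z)$.

The constants in (1) may degenerate as $x$ approaches a lower stratum. In [1], the metric is required to be Hölder with respect to the model, and the link metrics form a "uniform $\gamma$-Hölder family". These conditions are used there in scale-invariant form [1, §2.2, Cases 1 and 2]. The error is $O(\tau^\gamma)$ on a ball of radius $\tau$ centred on a stratum, and $O((\tau/\rho)^\gamma)$ on such a ball at distance $\rho$ from it.

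The next definition spells this out, by recursion on depth. In a model cone, write
$$D_{y,\rho}(y',r,z)=(y+\rho y',\rho r,z),\qquad A=\{|y'|<2,\ \tfrac12<r<3\}.$$
The space $A$ is the product of a manifold and $Z$, so it has smaller depth than $T$.

**Definition.** A family $\mathcal G$ of iterated edge metrics on a stratified space $X$, not necessarily compact, is *uniform* if every point has a chart $(B_R,\bar g)$, with $\bar g$ a model metric, and a number $0<\varepsilon<\min\{1,R/10\}$ such that:

- **(U1)** The metrics in $\mathcal G$ are uniformly equivalent to $\bar g$ on $B_R$. At all points $(y,0)$ with $|y|<\varepsilon$, they have charts satisfying (1) with common constants $\delta,\Lambda,\gamma$.
- **(U2)** If the point is singular, the metrics $\rho^{-2}D_{y,\rho}^*g$, for $g\in\mathcal G$, $|y|<\varepsilon$ and $0<\rho<\varepsilon$, form a uniform family on $A$.

In Theorems A and 1, the metric is understood in this sense: $\{g\}$ is uniform. Some such reading of [1] is necessary. The appendix shows that all three parts of Theorem A fail if (1) is assumed only point by point.

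We check that Hölder metrics are uniform. Choose a chart at each point of $X$, at each point of each link, and so on. Nesting these charts gives iterated polar coordinates $(y_0,r_1,y_1,\dots,r_m,y_m)$, with coframe
$$dy_0,\quad dr_1,\quad r_1dy_1,\quad r_1dr_2,\quad r_1r_2dy_2,\quad\dots$$

**Lemma 2.** *Let $\mathcal G$ be a family of iterated edge metrics. Suppose that in each such coordinate system, the matrix $G$ of $g$ in this coframe and its inverse are bounded in $C^{0,\gamma}$, independently of $g\in\mathcal G$. Then $\mathcal G$ is uniform.*

This covers the metrics $g_Y(y)+dr^2+r^2g_Z(y)$ of [1, §2.1], built from Hölder families of link metrics, and their Hölder perturbations.

*Proof.* Links are compact, so finitely many coordinate systems cover the regular part of a chart. This gives uniform equivalence. The matrix of $\rho^{-2}D_{y,\rho}^*g$ is
$$G(y+\rho y_0,\rho r_1,y_1,r_2,\dots).$$
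As $\rho\to0$, it converges to the frozen matrix $G(y,0,y_1,r_2,\dots)$. The frozen metric is isometric to the model cone at $(y,0)$. Indeed, the rescaled transition maps to a chart satisfying (1) have bi-Lipschitz constants tending to $1$, so they subconverge to an isometry. By the Hölder bound, $g$ differs from the frozen metric by a uniform $O(t^\gamma)$. This proves (U1).

For $\rho\le1$, the displayed substitution does not increase Hölder norms. The coframes of the product charts on $A$ differ from those above only by factors $r_1\in(\frac12,3)$. So the rescaled metrics satisfy the hypothesis on $A$, and (U2) follows by induction on depth. ∎

### Standard facts

We write $W^{1,2}$ for the functions with $u,du\in L^2$ on the regular set. We write $W_0^{1,2}(B_s)$ for the closure of those with compact support in $B_s$. The equation $\Delta u=f$ means that $\int\langle du,dw\rangle=-\int fw$ for all compactly supported $w\in W^{1,2}$. We use four standard facts.

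- **(F1)** Compactly supported $W^{1,2}$ functions are limits of smooth functions compactly supported in the regular set. Thus $\Delta$ is the Friedrichs Laplacian. To see this, truncate the function and remove the strata one at a time, using cutoffs $\chi(r)$ with $\int\chi'^2r^\ell dr\to0$. These exist because $\ell\ge1$.
- **(F2)** On a compact stratified space of dimension $n$, the embedding $W^{1,2}\subset L^q$ holds and is compact for $q<2n/(n-2)$. In particular, $\Delta$ has discrete spectrum [2, §2, Proposition 1.6 and Corollary 1.7].
- **(F3)** If $V\in L^p(M)$ with $p>n/2$, then $W^{1,2}$ solutions of $\Delta u+Vu=0$ are bounded. This is Moser iteration [2, Proposition 1.8], applied to $|u|$.
- **(F4)** In $\mathbb R^n$, suppose that $\|du\|_{L^2(B(y,s))}\le Ls^{n/2-1+\mu}$ for all $|y|<\varepsilon$ and $s<\varepsilon$, where $0<\mu\le1$. Then the $C^{0,\mu}$ seminorm of $u$ on $B_{\varepsilon/4}$ is at most $C(n,\mu)L$. This is Morrey's lemma [10, Theorem 7.19].

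In dimension at most two, the space is bi-Lipschitz to a closed manifold. There (F2), for all $q<\infty$, and (F3) are classical. Facts (F1)–(F3) use only the bi-Lipschitz class of the metric, so they carry no information about the sharp exponent.

From now on $\nu\in(0,1]$, $p>n/2$ and $\beta=2-n/p\ne\nu$ are fixed, and
$$\mu=\min\{\nu,\beta\},\qquad \sigma=\frac n2-1.$$
On a model cone, with $p'$ the exponent conjugate to $p$, we have
$$\|w\|_{p'}\le C_S\,s^{\sigma+\beta}\|dw\|_2\qquad\text{for }w\in W^{1,2}_0(B_s).\tag{2}$$
By scaling it suffices to take $s=1$. The ball $B_1$ is bi-Lipschitz to half of the suspension of $S$, so (F2) applies. Integration by parts in $t$ gives $\|w\|_2\le\frac2n\|\partial_tw\|_2$, and (2) follows.

## 3. Harmonic functions on a cone

**Lemma 3.** *Let $T$ be $\mathbb R^n$ or a model cone with $\nu_1(Z)\ge\nu$. If $v\in W^{1,2}(B_R)$ is harmonic, then*
$$\|dv\|_{L^2(B_{R/2})}\le2^{-\sigma-\nu}\|dv\|_{L^2(B_R)}.$$

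*Proof.* Take an orthonormal eigenbasis $\phi_j$ of $L^2(S)$, and write the eigenvalues as $a_j(a_j+n-2)$ with $a_j\ge0$. Testing against $\chi(t)\phi_j$ shows that the $j$th coefficient of $v(t,\cdot)$ solves
$$c''+\frac{n-1}{t}c'=\frac{a_j(a_j+n-2)}{t^2}c.$$
One solution is $t^{a_j}$. The other, $t^{2-n-a_j}$ or $\log t$, has infinite energy. Hence $v=\sum b_jt^{a_j}\phi_j$, and Parseval's identity gives, for $s\le R$,
$$s^{-n}\int_{B_s}v^2=\sum_j\frac{b_j^2s^{2a_j}}{n+2a_j},\qquad s^{2-n}\int_{B_s}|dv|^2=\sum_ja_jb_j^2s^{2a_j}.\tag{3}$$
By the second formula, it suffices to show that no $a_j$ lies in $(0,\nu)$.

Suppose that $a=a_j\in(0,1)$. The function $P=t^a\phi_j$ is locally in $W^{1,2}$ and harmonic on $T$. For $e\in\mathbb R^k$, so is
$$Q(y,r,z)=P(y+e,r,z)-P(y,r,z).$$
As $s\to\infty$,
$$s^{-n}\int_{B_s}Q^2\le|e|^2s^{-n}\int_{B_{s+|e|}}|dP|^2=O(s^{2a-2})\longrightarrow0.$$
The left side is nondecreasing in $s$, by the first formula in (3). Thus $Q=0$, and $P$ is independent of $y$.

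This is impossible if $T=\mathbb R^n$. Otherwise homogeneity gives $P=r^a\psi(z)$ with $0\ne\psi\in W^{1,2}(Z)$, and harmonicity gives $-\Delta_Z\psi=a(a+\ell-1)\psi$. This eigenvalue is positive, so $a\ge\nu_1(Z)\ge\nu$. ∎

## 4. Energy decay at a point

**Lemma 4.** *Let $T$ be as in Lemma 3, and let $g$ satisfy (1) with $\Lambda\delta^\gamma\le\frac12$. Suppose that $u\in W^{1,2}(B_\delta)$ solves $\Delta_gu=f$, with $\|du\|_2+\|f\|_p\le N$. Then*
$$\|du\|_{L^2(B_s)}\le CNs^{\sigma+\mu}\qquad(0<s\le\delta),$$
*where $C$ depends only on $n,p,\nu,\delta,\Lambda,\gamma$ and $C_S$.*

*Proof.* The norms of $g$ and $g_0$ are comparable, and we use those of $g_0$. Fix $s$. By (2), the differentials of functions in $W^{1,2}_0(B_s)$ form a closed subspace of $L^2$. Project $du$ orthogonally onto it. This writes $u=v+w$ on $B_s$, where $w\in W_0^{1,2}(B_s)$, $v$ is $g_0$-harmonic, and $\|dv\|_2\le\|du\|_{L^2(B_s)}$.

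Test the equation against $w$. By (1) and (2),
$$\begin{aligned}\|dw\|_2^2=\int_{B_s}\langle du,dw\rangle_{g_0}&\le Cs^\gamma\|du\|_{L^2(B_s)}\|dw\|_2+C\|f\|_p\|w\|_{p'}\\&\le C\big(s^\gamma\|du\|_{L^2(B_s)}+Ns^{\sigma+\beta}\big)\|dw\|_2.\end{aligned}$$
Lemma 3, applied to $v$, gives
$$\|du\|_{L^2(B_{s/2})}\le2^{-\sigma-\nu}\|du\|_{L^2(B_s)}+\|dw\|_2.$$
Therefore $E(s)=s^{-\sigma-\nu}\|du\|_{L^2(B_s)}$ satisfies
$$E(s/2)\le(1+Cs^\gamma)E(s)+CNs^{\beta-\nu}.$$
Iterate along $s_j=2^{-j}\delta$. The product $\prod_j(1+Cs_j^\gamma)$ converges and $\beta\neq\nu$, so
$$E(s_j)\le CN\Big(1+\sum_{i<j}s_i^{\beta-\nu}\Big)\le CNs_j^{\mu-\nu}.$$
This is the claim for $s=s_j$. The other radii follow because the energy is monotone in $s$. ∎

## 5. Induction on depth

**Proposition 5.** *Let $\mathcal G$ be a uniform family on an $n$-dimensional stratified space $X$, all of whose links satisfy $\nu_1\ge\nu$. Let $K\subset X$ be compact and connected. There is a constant $C$ with the following property. If $g\in\mathcal G$, $u\in W^{1,2}(X)$ and $\Delta_gu=f\in L^p(X)$, then $u$ has a continuous representative, and*
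$$|u(x)-u(x')|\le CN\,d_g(x,x')^\mu\quad(x,x'\in K),\qquad N=\|du\|_{L^2(X)}+\|f\|_{L^p(X)}.$$

*Proof.* We use induction on the depth of $X$. All constants below are independent of $g$, $u$ and $f$.

It suffices to prove the estimate near each point. Indeed, finitely many such neighbourhoods cover $K$, which handles nearby pairs. Since $K$ is connected, they also bound the oscillation of $u$ on $K$ by $CN$, which handles the other pairs.

Fix a point and take $(B_R,\bar g)$ and $\varepsilon$ from the Definition. Near the point, $d_g$ is uniformly comparable to the cone distance $\bar d$. Let $\bar B(y,s)$ be the $\bar d$-ball of radius $s$ about $(y,0)$.

**Step 1: energy along the stratum.** For $|y|<\varepsilon$, take the chart at $(y,0)$ given by (U1). Decrease the common $\delta$ so that this chart lies in $B_R$ and $\Lambda\delta^\gamma\le\frac12$. Its model metric is then uniformly equivalent to $\bar g$. So its balls $B_s$ are uniformly comparable to the balls $\bar B(y,s)$. They satisfy (2) with a uniform constant, because $\bar g$ is invariant under translation in $y$. Lemma 4 gives
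$$\|du\|_{L^2(\bar B(y,s))}\le CNs^{\sigma+\mu}\qquad(|y|<\varepsilon)\tag{4}$$
for $s$ below a fixed radius. After increasing $C$, this holds for all $s<4\varepsilon$.

If the point is regular, (F4) finishes the proof. This includes the case of depth $0$. Assume from now on that the point is singular.

**Step 2: rescaling.** Let $|y|<\varepsilon$, $0<\rho<\varepsilon$ and $D=D_{y,\rho}$. On $A$, put $\tilde u=u\circ D$ and $\tilde g=\rho^{-2}D^*g$. Since $D(A)\subset\bar B(y,4\rho)$, estimate (4) and scaling give
$$\|d\tilde u\|_{L^2(A,\tilde g)}=\rho^{-\sigma}\|du\|_{L^2(D(A))}\le CN\rho^\mu,\qquad \|\Delta_{\tilde g}\tilde u\|_{L^p(A,\tilde g)}\le N\rho^\beta\le N\rho^\mu.$$
By (U2), the metrics $\tilde g$ form a uniform family on $A$, which has smaller depth than $X$. Rescaling does not change tangent cones, so their links still satisfy $\nu_1\ge\nu$.

Apply the induction hypothesis to the compact connected set $\{|y'|\le1,\ 1\le r\le2\}\subset A$, on which $d_{\tilde g}\le C\bar d$. Scaling back, we obtain
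$$|u(x)-u(x')|\le CN\,\bar d(x,x')^\mu\qquad\text{for }x,x'\in W(y,\rho),\tag{5}$$
where $C$ is independent of $y$ and $\rho$, and
$$W(y,\rho)=\{(y',r,z):\ |y'-y|\le\rho,\ \rho\le r\le2\rho\}.$$

**Step 3: summing along rays.** Let $x=(y,r,z)$ and $x'=(y',r',z')$ lie in $B_{\varepsilon/4}$, with $0<r\le r'$. Put $d=\bar d(x,x')$, so that $|y-y'|\le d$ and $r'\le r+d$.

If $d\le r$, both points lie in $W(y,r)$, and (5) applies.

If $d>r$, then $r,r'<2d$. Move both points outward along their rays to radial coordinate $2d$. The two segments are covered by the sets $W(y,2^{-j}d)$ and $W(y',2^{-j}d)$, $j\ge0$. By (5), each move changes $u$ by at most
$$CN\sum_{j\ge0}(2^{-j}d)^\mu\le CNd^\mu.$$
The two new points lie in $W(y,d)$, which has diameter at most $6d$. One more application of (5) gives $|u(x)-u(x')|\le CNd^\mu$.

Thus the estimate holds on the dense set $B_{\varepsilon/4}\cap\{r>0\}$, which has full measure. It extends to $B_{\varepsilon/4}$ by continuity. ∎

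**Proof of Theorem 1.** By (F3), $u$ is bounded, so $f=-Vu$ lies in $L^p$. Apply Proposition 5 with $X=K=M$ and $\mathcal G=\{g\}$. ∎

## Appendix. Theorem A needs uniformity

This example is not used in the proof. Fix $0<\nu\le1$. Let $M$ be the product of a circle and a closed surface with one flat cone point of angle $2\pi/\nu$. Near the edge, the metric is
$$g_0=dy^2+dr^2+\nu^{-2}r^2d\theta^2.$$
Declare the point $y=r=0$ to be a separate stratum.

Choose $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$ and $\chi(3/2)=1$. Choose smooth functions $\eta_j$ that vanish on $(-\infty,0]$, are constant on $[4^j+1,\infty)$, and satisfy $0\le\eta_j'\le1$, $|\eta_j''|\le2$ and $\eta_j'=1$ on $[1,4^j]$. For large $J$, set
$$\psi=\sum_{j\ge J}2^{-j}\chi(2^jy)\,\eta_j\big(-\log(2^jr)\big),\qquad F=r^\nu e^\psi,\qquad m=\frac{(r\partial_r)^2F+r^2\partial_y^2F}{\nu^2F}.$$
Replace $g_0$ by $g=m(dy^2+dr^2)+\nu^{-2}r^2d\theta^2$. Then
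$$mr^2\Delta_g=(r\partial_r)^2+r^2\partial_y^2+m\nu^2\partial_\theta^2,$$
so $F\cos\theta$ is harmonic for $r>0$.

The terms of $\psi$ have disjoint supports. On the $j$th support, each of $r\psi_r$, $(r\partial_r)^2\psi$, $r\psi_y$ and $r^2\psi_{yy}$ is $O(2^{-j})$. Hence $m=1+O(|y|)$, and $g$ is a smooth metric for $r>0$. Near each edge point with $y\ne0$, the function $\psi$ is independent of $r$, so $m=1+O(r^2)$. Thus (1) holds at every point with $\gamma=1$, with constants depending on the point.

The links along the edge have $\nu_1=\nu$. The link at the origin has $\nu_1\ge\nu$, by the proof of Lemma 3. So $\nu(M)=\nu$.

For large $J$ and $r<1$, we have $F\le r^{\nu/2}$ and $|d(F\cos\theta)|\le Cr^{\nu/2-1}$, which is square integrable. Let $\zeta=\zeta_1(y)\zeta_2(r)$ be a cutoff supported in this region and equal to $1$ near the support of $\psi$. Then $u=2+\zeta F\cos\theta$ lies in $W^{1,2}(M)$, satisfies $u\geq1$, and has bounded Laplacian by (F1). It solves $\Delta u+Vu=0$ with $V=-\Delta u/u\in L^\infty$.

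At $y=\frac32\,2^{-j}$ and $r=2^{-j}e^{-4^j}$ we have $\psi\ge2^j-1$, so
$$\frac{F}{r^\nu|\log r|}\longrightarrow\infty\qquad(j\to\infty).$$
The points with $\theta=0$ and $\theta=\pi$ are at distance $O(r)$, and the values of $u$ there differ by $2F$. So for this non-uniform metric, part 1 of Theorem A fails when $\nu=1$. When $\nu<1$, part 2 fails, and so does part 3 for large $p$.
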